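\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\setenumerate[1]{label=\textup{(\alph*)}}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\vol}{vol}
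\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Bruhat double cosets over finite local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the double cosets $B\backslash\GL_n(\Z/p^k)/B$, where $B$ is the
upper triangular subgroup. We first prove a mass formula that relates them to
Higgs bundles on a weighted projective line, and use it to expand their number
to first order at $p=1$. We then show that the periodicity of this expansion
in $k$ detects the Prouhet--Tarry--Escott variety. Consequently, for every
prime $n\ge5$ and infinitely many $k$, the number of double cosets is not a
polynomial in $p$, even on residue classes.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
The relative position of two complete flags is a basic invariant in geometry
and representation theory. Over a field it is a permutation. Over a finite
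quotient $A=\mathfrak o/\mathfrak p^k$ of a compact discrete valuation ring,
relative positions have moduli, and their number
\[
 b_n(A):=|B(A)\backslash\GL_n(A)/B(A)|
\]
depends in general on the order $q$ of the residue field. This number is the
dimension of the Hecke algebra of $\mathrm{Ind}_{B(A)}^{\GL_n(A)}1$, which is
the space of level $k$ vectors in an unramified principal series
representation.

Onn, Prasad and Vaserstein \cite{OPV} raised the problem of finding this
dimension. They showed that $b_2(A)=k+1$, parametrized the double cosets for
$n=3$, and determined when $b_n(A)$ is independent of the residue field.
Building on Campbell and Nevins \cite{CN}, Onn and Singla \cite{OS} decomposed
the representation for $n=3$, and found that all dimensions and multiplicities
are universal polynomials in $q$. See \cite{Da,Pa} for recent work on induced
representations of these groups.

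For general $n$ the classification is wild \cite{OPV}. This does not rule out
a polynomial count, as Kac's theorem for wild quivers shows \cite{Kac}, and
Onn \cite{On} conjectured polynomial behavior for the character degrees of
$\GL_n(A)$. The cases $n\le3$ thus leave the following question open.

\begin{question}\label{q:main}
For fixed $n$ and $k$, is $b_n(A)$ a polynomial in $q$?
\end{question}

To give a negative answer it is not enough to find a family of double cosets
with a non-polynomial count, because other families may cancel it. Pak and
Soffer \cite{PS} discuss this difficulty for related counting problems.

\subsection{Main results}
We answer Question~\ref{q:main} negatively, already for $\GL_5$. Call a pair
$(n,k)$ \emph{non-uniform} if there is no finite set of polynomials such that,
for each prime $p$, one of them takes the value $b_n(\Z/p^k)$ at $p$. In
particular, $b_n(\Z/p^k)$ is then not a polynomial on residue classes.

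\begin{theorem}\label{thm:main}
Let $n\ge5$ be prime.
\begin{enumerate}
\item The pair $(n,k)$ is non-uniform for all sufficiently large $k$ in some
residue class modulo $n!$.
\item Among any $40$ consecutive integers $k\ge2$ there is one for which
$(5,k)$ is non-uniform. In particular, this happens for some $k\le41$.
\item The same statements hold with $\F_p[x]/(x^k)$ in place of $\Z/p^k$.
\end{enumerate}
\end{theorem}

For $k=1$, the permutation character on flags is described by Green's
polynomials \cite{Gr}. Since $b_n(A)$ is the inner product of this character
with itself, nothing similar exists in general.

\begin{corollary}
For $(n,k)$ as in Theorem~\ref{thm:main}, the values of the permutation
character of $\GL_n(\Z/p^k)$ on complete flags, together with their
frequencies, cannot be listed in finitely many tables of polynomials in $p$.
\end{corollary}

The proof rests on an expansion that holds in every rank. From now on $k\ge2$,
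the letter $q$ denotes a prime that is large in terms of $n$ and $k$, and
$\F=\F_q$. Write $b_n(k)=b_n(\F[x]/(x^k))$, and define $a_n(k)$ by
\begin{equation}\label{eq:exp}
 \sum_{n\ge0}b_n(k)\frac{z^n}{n!^2}=\exp\sum_{n\ge1}a_n(k)\frac{z^n}{n!^2}.
\end{equation}
We use $O$ in an arithmetic sense: $O((q-1)^j)$ denotes an element of
$D^{-1}(q-1)^j\Z[1/q]$, where the positive integer $D$ is independent of $q$
and of all summation variables. Arbitrarily many such terms may be added.

\begin{theorem}[The first-order formula]\label{thm:first}
For all $n\ge1$ and $k\ge2$ there is a Laurent polynomial $\Pi_{n,k}$ such that
\[
 a_n(k)=\Pi_{n,k}(q)+(q-1)H_n(k)+O((q-1)^2).
\]
Here $H_n(k)=O(1)$ is the count of homogeneous Higgs fields in \eqref{eq:H}.
\end{theorem}

\subsection{Higgs bundles and equal sums of powers}
A double coset is the same as a vector bundle on a punctured plane with flags
along two tangent curves. We give such bundles a Higgs field. The fields that
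are small enough reduce to stable Higgs bundles on a weighted projective line,
and Mellit \cite{Me} has shown that these have a polynomial count. The other
fields produce $H_n(k)$. A related link between graded submodule problems and
weighted projective lines is due to Kussin, Lenzing and Meltzer \cite{KLM}.

Cancellation is excluded by letting $k$ vary. The function $H_n(k)$ is a
quasi-polynomial in $k$. For prime $n$, its part of period $n$ determines, up
to constants and modulo $q-1$, the number of solutions of
\begin{equation}\label{eq:PTE}
 \prod_{i=1}^n(w-a_i)-\prod_{i=1}^n(w-b_i)=\gamma,
 \qquad\gamma\text{ a nonzero constant}.
\end{equation}
These are the ideal solutions of the Prouhet--Tarry--Escott problem. For
$n\ge5$ their variety carries a holomorphic form of top degree, and this is
incompatible with a polynomial count.

Our argument does not decide the following cases.

\begin{question}
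Is $b_4(k)$ a polynomial in $q$ for all $k$? Is $b_n(2)$ a polynomial in $q$
for all $n$?
\end{question}

\begin{remark}
The Appendix compares Theorem~\ref{thm:first} with the classification for
$n=3$ in \cite{OPV}. This check is not used in the proofs.
\end{remark}

\subsection*{AI disclosure}
This paper was written by an AI system. The proofs use no computer calculation.

\section{Main objects}
We describe double cosets first as modules and then as vector bundles.

\subsection{Flagged modules}
Let $R=\F[\![x,y]\!]$, with the monomial valuation $v(x)=1$, $v(y)=k$. Put
$f_1=y$ and $f_2=y-x^k$, so that $R/(f_1,f_2)=A:=\F[x]/(x^k)$.

\begin{definition}
Let $I_1,I_2\subseteq\{1,\dots,n\}$ have $r$ elements each. A \emph{flagged
module} of type $(I_1,I_2)$ is a free $R$-module $\cE$ of rank $r$ with chains
\[
 \cE=\cE_a^0\supseteq\cE_a^1\supseteq\dots\supseteq\cE_a^n=f_a\cE
 \qquad(a=1,2),
\]
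where $\cE_a^{i-1}/\cE_a^i\simeq R/f_a$ for $i\in I_a$, and the other
quotients vanish. Morphisms preserve the chains. The type is \emph{full} if
$r=n$.

A \emph{Higgs field} is an $R$-linear map $\varphi:\cE\to\cE$ with
$\varphi\cE_a^{i-1}\subseteq\cE_a^i$ for all $a,i$. Its characteristic
polynomial $w^r+\sum\sigma_iw^{r-i}$ has $\sigma_i\in f_1f_2R$. We call
$\varphi$ \emph{integral} if $v(\sigma_i)\ge i(k-1)$ for all $i$.
\end{definition}

Let $\h(\cE)$ be the module of Higgs fields. We give $\h(\cE)$ and $\End(\cE)$
their Haar measures of total mass one.

\begin{lemma}\label{lem:modules}
\begin{enumerate}
\item Isomorphism classes of a given type of rank $r$ are in bijection with
$B(A)\backslash\GL_r(A)/B(A)$.
\item Each $\cE$ is uniquely, up to isomorphism, a sum of indecomposables, and
these have disjoint types. If there are $c=c(\cE)$ of them, then
$\vol\Aut(\cE)=(1-q^{-1})^c$.
\end{enumerate}
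\end{lemma}

\begin{proof}
The two chains are flags given by matrices $g_1,g_2\in\GL_r(\F[\![x]\!])$. The
group $\GL_r(R)$ maps onto the group of pairs of such matrices that agree
modulo $x^k$. Hence the double coset of $g_1^{-1}g_2\bmod x^k$ is a complete
invariant, which proves (a).

The action on the quotients of the first chain, modulo $x$, gives a
homomorphism $\End(\cE)\to\F^r$ with topologically nilpotent kernel. Its image
is isomorphic to $\F^c$ for some $c$, and idempotents lift. This proves (b).
\end{proof}

Thus $a_n(k)$ counts the indecomposables of full type.

\subsection{Graded objects}\label{ss:graded}
A \emph{graded} flagged module $E$ is defined in the same way over $\F[x,y]$,
with generators of rational degrees $d_1\le\dots\le d_r$ and homogeneous
chains. Set $x=1$ and $y=t$. Then $E$ is given by two graded flags in $\F^r$,
which is graded by $d\bmod\Z$. A linear map of degree $\nu$ becomes a
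polynomial matrix $\varphi(t)$ with
\begin{equation}\label{eq:deg}
 \deg\varphi_{ij}\le\frac{d_j-d_i+\nu}{k},\qquad
 \varphi_{ij}=0\ \text{ unless }d_j-d_i+\nu\in\Z .
\end{equation}
It acts on the two flags through $\varphi(0)$ and $\varphi(1)$.

The group $\F^\times$ acts on $R$ by the \emph{rotation}
$(x,y)\mapsto(\lambda x,\lambda^ky)$, and hence on isomorphism classes of
flagged modules. Part (a) below is standard; cf.\ \cite{GG}.

\begin{lemma}\label{lem:graded}
\begin{enumerate}
\item A graded flagged module is indecomposable if and only if its completion
is. In that case its degrees lie in one coset of $\Z$, and the completion
determines it up to shift.
\item If $\cE$ admits no grading, then the stabilizer of its class under
rotation has order bounded in terms of $n$ and $k$.
\item If $d_{i+1}-d_i\ge k$, then $E=E'\oplus E''$, with generators of degrees
$d_1,\dots,d_i$ and $d_{i+1},\dots,d_r$. Every linear map $E'\to E''$ of
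degree less than $k$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The homomorphism to $\F^r$ used above kills the components of nonzero
degree, so $c$ can be computed in degree zero. Different cosets of $\Z$ give
different summands. Finally, some homogeneous component of an isomorphism
between indecomposable completions is an isomorphism, because the endomorphism
rings are local.

(b) Represent $\cE$ by $g\in\GL_r(A)$. The group
$(B(A)\times B(A))\rtimes\F^\times$ acts linearly on matrices. It is the
semidirect product of a $q$-group and a split torus. A generator of the
stabilizer of the class lifts to an element of order prime to $q$ that fixes
$g$. After moving $g$ in its double coset, we may assume by Hall's theorem
that this element lies in the torus. The stabilizer of $g$ in the algebraic
torus is cut out by characters from a finite set independent of $q$. So either
its image in $\mathbb G_m$ has bounded order, or
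$g_{ij}=c_{ij}x^{d'_j-d_i}$ for scalars $c_{ij}$ and rational $d_i,d'_j$. In
the second case $\cE$ has a grading.

(c) Write $\F^r=V'\oplus V''$ accordingly. Any graded flag is compatible with
the splitting given by $V'$ and the graph of a suitable graded map $V''\to V'$.
By \eqref{eq:deg} there is a change of basis $1+N(t)$ of degree zero, with
$N(t):V''\to V'$, whose graded values $N(0)$ and $N(1)$ are arbitrary. So both
flags can be split at once. The last claim follows from \eqref{eq:deg}.
\end{proof}

Fix a decomposition of $E$ into indecomposables $E_1,\dots,E_c$. The
\emph{graph} of $\varphi$ has an edge $j\to i$ whenever $i\ne j$ and the block
$E_j\to E_i$ is nonzero. We call $\varphi$ \emph{strongly connected} if its
graph is. Define
\begin{equation}\label{eq:H}
 H_n(k):=\sum_{0<\nu<k-1}\ \sum_E
 \frac{\#\{\varphi\in\h(E)_\nu\text{ strongly connected, not nilpotent}\}}
      {(q-1)^{c(E)}} .
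\end{equation}
Here $\nu$ is rational, and $E$ runs over the graded flagged modules of full
type up to isomorphism and shift. Normalize the shift by $d_1=0$. In a nonzero
term some $\sigma_i$ is nonzero, so $\nu\in\frac1i\Z$. Strong connectedness and
Lemma~\ref{lem:graded} then give
\begin{equation}\label{eq:bound}
 d_j\in\tfrac1i\Z,\qquad 0\le d_j\le(n-1)k .
\end{equation}
In particular the sum is finite.

\subsection{The weighted blow-up}\label{ss:blowup}
Take the stack-theoretic blow-up of $\Spec R$ with weights $(1,k)$. In the
chart with coordinates $x$ and $t=y/x^k$, the strict transforms of our two
curves are $t=0$ and $t=1$. Let $Y$ be the stack of $n$-th roots of these two
divisors. It is a regular tame Deligne--Mumford stack, proper over $\Spec R$.

The exceptional curve $X\subset Y$ is a projective line with orbifold points
of orders $n,n,k$ at $0,1,\infty$. The line bundle $L=\mathcal O_Y(-X)|_X$ has
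degree $1/k$, and $x$ is a section of $L$ that vanishes at $\infty$. Put
$Y^\circ=Y\setminus X$ and $\omega=\omega_Y(X)$, so that $\omega|_X=\omega_X$.

By the usual dictionary for root stacks, flagged modules are the vector
bundles on $Y^\circ$ whose characters along each root divisor are distinct.
The type records these characters. Likewise, $\Z$-graded flagged modules are
such bundles on $X$, and the shift is $\otimes L$.

A \emph{model} of $\cE$ is an extension to a vector bundle on $Y$. Since $Y$
is a regular surface, models correspond to lattices over the local ring at the
generic point of $X$. Multiplication by
\[
 \frac{dx\wedge dy}{f_1f_2}=x^{1-k}\,\frac{dx}{x}\wedge\frac{dt}{t(t-1)}
\]
identifies $\h(\cE)$ with $H^0(Y^\circ,\mathcal End\,\cE\otimes\omega)$. Thus
$\varphi$ is regular on a model exactly when $x^{1-k}\varphi$ preserves the
lattice. Such a model exists exactly when $\varphi$ is integral. For
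$\Z$-graded $E$ we get $\h(E)_{k-1}=H^0(X,\mathcal End\,E\otimes\omega_X)$.

\section{The mass formula}
In this section we compute the total mass of the integral Higgs fields.

Choose small $\varepsilon_{a,i}>0$ that, together with $1$, are linearly
independent over $\Q$. A bundle $E$ on $X$ of type $(I_1,I_2)$ is given the
slope
\[
 \mu(E)=\frac{1}{\operatorname{rk}E}
 \Big(\deg E+\sum_{a}\sum_{i\in I_a}\varepsilon_{a,i}\Big).
\]
Different types have different slopes, and $\mu(E\otimes L)=\mu(E)+1/k$. In
particular, a semistable Higgs bundle $\cF=(E,\,E\to E\otimes\omega_X)$ of one
of our types is stable, and it has $q-1$ automorphisms. Call a Higgs bundle
\emph{normalized} if all its Harder--Narasimhan slopes lie in $[0,1/k)$.

The next lemma uses Langton's method \cite{La}. Its analogue without Higgs
fields is the optimal extension of Chen and Sun \cite{CS}.

\begin{lemma}\label{lem:langton}
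An integral pair $(\cE,\varphi)$ has a unique model on which $\varphi$ is
regular and whose restriction to $X$ is normalized.
\end{lemma}

\begin{proof}
Consider the models on which $\varphi$ is regular and whose restriction $\cF$
has $\mu_{\max}(\cF)<1/k$. They exist, since we may twist by $\mathcal O(X)$.
Choose one, $\Lambda$, with $\deg\cF$ maximal. Let $\mathcal Q=\cF/\cF_1$ be
the last Harder--Narasimhan quotient. The restriction of the model
$\ker(\Lambda\to\mathcal Q)$ is an extension of $\cF_1$ by
$\mathcal Q\otimes L$. If $\mu(\mathcal Q)<0$, this contradicts maximality. So
$\cF$ is normalized.

Let $\Lambda,\Lambda'$ be two normalized models, and take $j$ maximal with
$\Lambda\subseteq\Lambda'(-jX)$. The induced map $\cF\to\cF'\otimes L^j$ is
nonzero, so $0<(1+j)/k$. Hence $\Lambda\subseteq\Lambda'$, and equality follows
by symmetry.
\end{proof}

Let $P_\cF(\cE)$ be the probability that $\varphi\in\h(\cE)$ is integral and
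its normalized restriction is isomorphic to $\cF$.

\begin{lemma}\label{lem:fibre}
Let $\cF$ be normalized, with underlying bundle $E$. Then
\[
 \sum_\cE\frac{P_\cF(\cE)}{\vol\Aut\cE}=\frac{q^{\chi(E,E)}}{|\Aut\cF|}.
\]
\end{lemma}

\begin{proof}
Group the models of each $\cE$ into $\Aut\cE$-orbits. By
Lemma~\ref{lem:langton}, the left side equals
\begin{equation}\label{eq:models}
 \sum_\Lambda
 \frac{\vol\{\varphi\in H^0(Y,\cG\otimes\omega):
       (\Lambda,\varphi)|_X\simeq\cF\}}{\vol\Aut\Lambda}.
\end{equation}
Here $\Lambda$ runs over the isomorphism classes of bundles on $Y$ with
$\Lambda|_X\simeq E$, and $\cG=\mathcal End\,\Lambda$. Put $G=\mathcal End\,E$
and $\chi_j=\chi(G\otimes\omega_X\otimes L^j)$.

Choose $K\ge1$ such that $G\otimes L^j$ and $G\otimes\omega_X\otimes L^j$ have
no $H^1$ for $j\ge K$. We use formal functions and Grothendieck existence
\cite{Ol}. They show that the classes of $\Lambda$ correspond bijectively to
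those of their restrictions to the thickening $KX$. They also show that
$\cG(-KX)$ and $\cG\otimes\omega(-KX)$ have no $H^1$, so that automorphisms and
Higgs fields lift from $KX$. Hence \eqref{eq:models} is the groupoid
cardinality of the pairs on $KX$ whose restriction is isomorphic to $\cF$,
weighted by
\[
 \tau=\frac{\vol H^0(Y,\cG\otimes\omega(-KX))}{\vol H^0(Y,\cG(-KX))}.
\]

Lifting a pair from $jX$ to $(j+1)X$ is governed by the hypercohomology of
$[G\to G\otimes\omega_X]\otimes L^j$. The obstruction space is dual to
$\Hom(\cF,\cF\otimes L^{-j})$, which vanishes for $j\ge1$ because $\cF$ is
normalized. Since $-\chi(G\otimes L^j)=\chi_{-j}$, the groupoid cardinality is
\[
 |\Aut\cF|^{-1}\prod_{0<j<K}q^{\chi_j+\chi_{-j}}.
\]

To compute $\tau$ we use Wahl's local Euler characteristic \cite{Wa},
\[
 e(\cV)=\dim H^0(Y^\circ,\cV)/H^0(Y,\cV)+\dim H^1(Y,\cV).
\]
The long exact sequence gives $e(\cV(-X))-e(\cV)=\chi(\cV|_X)$. Put
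$\cV'=\cV^\vee\otimes\omega_Y$. By Serre duality on the thickenings of $X$, the
space $H^1_X(Y,\cV)$ is dual to $H^1(Y,\cV')$, and likewise with $\cV,\cV'$
exchanged. If $H^1(Y,\cV)=0$, the local cohomology sequences therefore give
$e(\cV)=\dim H^1(Y,\cV')=e(\cV')$. Taking $\cV=\cG(-KX)$, we find
\[
 \log_q\tau=e\big(\cG\otimes\omega((K-1)X)\big)-e\big(\cG\otimes\omega(-KX)\big)
 =-\sum_{|j|<K}\chi_j .
\]
The total exponent of $q$ is thus $-\chi_0=\chi(E,E)$.
\end{proof}

We record types by monomials in $\Q[z_{a,i}]/(z_{a,i}^2)$, written $z^\cE$. Let
$P(\cE)$ be the probability that a Higgs field on $\cE$ is integral, and put
\[
 M=\sum_\cE\frac{P(\cE)}{(1-q^{-1})^{c(\cE)}}\,z^\cE .
\]

\begin{proposition}\label{prop:mass}
We have
\[
 (q-1)\log M=\sum_{\cF\text{ stable, normalized}}q^{\chi(E,E)}z^\cF .
\]
The coefficient of full type is $q\,\Pi_{n,k}(q)$ for a Laurent polynomial
$\Pi_{n,k}$.
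\end{proposition}

\begin{proof}
We use the Harder--Narasimhan recursion, as in \cite{MS}. Suppose that
$\mu_{\min}(\cF_1)>\mu_{\max}(\cF_2)$. Then
$\Ext^2(\cF_2,\cF_1)=\Hom(\cF_1,\cF_2)^*=0$, so the groupoid of extensions has
cardinality $q^{-\chi(E_1,E_2)-\chi(E_2,E_1)}$. Hence the weights in
Lemma~\ref{lem:fibre} multiply over Harder--Narasimhan factors, and
\[
 M=\prod_{\cF\text{ stable, normalized}}
 \Big(1+\frac{q^{\chi(E,E)}}{q-1}z^\cF\Big).
\]
This proves the formula, since $(z^\cF)^2=0$.

Only finitely many numerical classes occur. Higgs bundles on $X$ are parabolic
Higgs bundles on $\mathbb P^1$ whose residues are nilpotent with respect to the
flags. For a fixed numerical class and generic weights, the number of stable
ones over $\F_q$ is a polynomial in $q$, by Mellit \cite[\S7]{Me}.
\end{proof}

\section{The first-order formula}
In this section we prove Theorem~\ref{thm:first}, by expanding $\log M$ in a
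second way. Torus actions were used by Franzen and Weist \cite{FW} to count
indecomposable quiver representations at $q=1$. We need the next order.

Fix $\cE=\cE_1\oplus\dots\oplus\cE_c$ with $\cE_i$ indecomposable. Let
$\bar\h$ be the image of $\h(\cE)$ in the matrices over $R/\{v\ge nk\}$. It is
a finite vector space and the direct sum of its blocks. Integrality depends
only on the image in $\bar\h$. Let $N(\cE)$ be the number of strongly
connected, non-integral elements of $\bar\h$.

\begin{lemma}\label{lem:cumulant}
We have $N(\cE)=O((q-1)^c)$ and
\[
 \log M=\sum_{\cE\ne0}\frac{\kappa(\cE)}{(1-q^{-1})^{c}}z^\cE,\qquad
 \kappa(\cE)=\delta_{c,1}-N(\cE)+O((q-1)^{c+1}).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be a directed graph without loops on $\{1,\dots,c\}$. Let
$\varphi_\Gamma$ be obtained from $\varphi$ by deleting the off-diagonal blocks
outside $\Gamma$, and put
\[
 \omega(\Gamma)=\sum_{\Gamma'\subseteq\Gamma}(-1)^{|\Gamma\setminus\Gamma'|}
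 \Pr(\varphi_{\Gamma'}\text{ is integral}).
\]
Then $P(\cE)=\sum_\Gamma\omega(\Gamma)$, and $\omega(\Gamma)$ is multiplicative
over connected components. The exponential formula gives the stated form of
$\log M$, with $\kappa(\cE)$ the sum of $\omega(\Gamma)$ over connected
$\Gamma$.

If an edge of $\Gamma$ lies on no directed cycle, then it affects no
characteristic polynomial, and $\omega(\Gamma)=0$. So let $\Gamma$ be strongly
connected. The terms in which a block of $\Gamma$ vanishes cancel in pairs.
Therefore, for some integer $m$,
\[
 \omega(\Gamma)=\delta_{c,1}-q^{-m}\sum_{\Gamma'\subseteq\Gamma}
 (-1)^{|\Gamma\setminus\Gamma'|}N(\Gamma,\Gamma'),
\]
where $N(\Gamma,\Gamma')$ counts the $\varphi\in\bar\h$ with graph $\Gamma$ for
which $\varphi_{\Gamma'}$ is not integral.

A torus of rank $c$ acts on this set: $(\F^\times)^c/\F^\times$ acts by
conjugation, and $\lambda\in\F^\times$ by scaling. If $\varphi$ is fixed, then
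$\lambda^i=1$ for some $i\le n$ depending only on $\varphi$, because some
$\sigma_i(\varphi_{\Gamma'})$ is nonzero modulo $\{v\ge nk\}$. The conjugation
is determined by $\lambda$, because $\Gamma$ is connected. Thus stabilizers
have order at most $n$, and $N(\Gamma,\Gamma')=O((q-1)^c)$.

If $\Gamma'\ne\Gamma$, we may also scale one block of $\Gamma\setminus\Gamma'$
by an independent $\lambda'$. That edge lies on a simple directed cycle, so in
a stabilizer $\lambda'$ is determined by $\lambda$ as well. Hence
$N(\Gamma,\Gamma')=O((q-1)^{c+1})$. Finally,
$N(\cE)=\sum_\Gamma N(\Gamma,\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Proposition~\ref{prop:mass} and Lemma~\ref{lem:cumulant} give
\[
 a_n(k)=\Pi_{n,k}(q)+(q-1)\sum_{\cE\text{ of full type}}
 \frac{N(\cE)}{(q-1)^{c(\cE)}}+O((q-1)^2).
\]
The summands are $O(1)$ and invariant under rotation. By
Lemma~\ref{lem:graded}(b), those $\cE$ that admit no grading contribute
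$O(q-1)$ to the sum.

Otherwise, grade each $\cE_i$ with lowest degree zero. Rotation now acts on
$\bar\h$. Together with conjugation and scaling it gives a torus of rank $c+1$,
which preserves the set counted by $N(\cE)$. By Lemma~\ref{lem:graded}(c), its
characters on $\bar\h$ lie in a finite set independent of $q$ and $\cE$. So the
elements with finite stabilizer in the algebraic torus contribute
$O((q-1)^{c+1})$ to $N(\cE)$.

Any other element $\varphi$ is fixed by a cocharacter. This cocharacter must
involve the rotation, by the proof of Lemma~\ref{lem:cumulant}. Hence $\varphi$
is homogeneous of some degree $\nu$ after a rational shift of each $\cE_i$. The
degree is unique, and the shifts are unique up to a common shift.

A homogeneous field is non-integral exactly when it is not nilpotent and
$\nu<k-1$. If it is also strongly connected, then by \eqref{eq:bound} all
matrix entries in degree $\nu$ have valuation less than $nk$. So the passage to
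$\bar\h$ loses nothing in this degree. By Lemma~\ref{lem:graded}(a), the
remaining terms are exactly those of \eqref{eq:H}.
\end{proof}

Put $\bar a_r(k)=\Pi_{r,k}(1)$, and define $\bar b_r(k)$ from these numbers by
\eqref{eq:exp}. Expanding \eqref{eq:exp} to first order gives a Laurent
polynomial $\Pi'_{n,k}$ with
\begin{equation}\label{eq:theta}
\begin{gathered}
 b_n(k)=\Pi'_{n,k}(q)+(q-1)\Theta(k)+O((q-1)^2),\\
 \Theta(k)=\sum_{r=1}^n\binom nr^2\bar b_{n-r}(k)H_r(k).
\end{gathered}
\end{equation}

\section{Periodicity in the length}
In this section $n\ge5$ is prime, and we isolate the part of $\Theta(k)$ that
has period $n$.

Call a rational-valued function $h(q)$ \emph{negligible} if there are a number
field $F$ and a constant $h_0\in\Q$ such that $h(q)=h_0+O(q-1)$ for all large
primes $q$ that split completely in $F$. Negligible functions form a
$\Q$-vector space. Let $\cR$ be the complexification of the space of all
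functions modulo the negligible ones.

For $0<s<n$, take the length to be $k=n$ and define
\begin{equation}\label{eq:J}
 J_s=\sum_E\frac{\#\{\varphi\in\h(E)_s:\det\varphi\notin(x)\}}{(q-1)^{c(E)}} .
\end{equation}
The sum is over $\Z$-graded flagged modules of full type, up to isomorphism and
shift. The condition on $\det\varphi$ forces $d_1,\dots,d_n$ to be a complete
residue system modulo $n$. Then $\varphi\bmod x$ has $n$ possible entries,
which form the cycle $j\mapsto j+s$ on $\Z/n$. We call their coefficients the
\emph{top coefficients}. The condition says that all of them are nonzero. Such
a field is not nilpotent. It is also strongly connected, because a proper
$\varphi$-stable summand would give a proper subset of $\Z/n$ stable under
adding $s$.

\begin{proposition}\label{prop:period}
For all $k\ge2$ we have, in $\cR$,
\begin{equation}\label{eq:period}
 \Theta(k)=Q(k)+\frac1n\sum_{\zeta^n=1,\ \zeta\ne1}\ \sum_{s=1}^{n-1}
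 \frac{\zeta^{sk}}{(1-\zeta)^n}\,J_s .
\end{equation}
Here $Q$ is a sum of quasi-polynomials of degree at most $n$ and periods less
than $n$.
\end{proposition}

\begin{proof}
We use Brion's theorem \cite{Br} in the following form; see \cite{Ba}. Let
$\Phi$ be a compactly supported function on $\mathbb R^m$ that is constant on
the faces of a locally finite rational hyperplane arrangement. For a vertex
$v$, let $\Phi_v$ be the conical function with apex $v$ that agrees with $\Phi$
near $v$. Then, summing over $z$ in a fixed coset of $\Z^m$,
\[
 \sum_z\Phi(z/k)e^{\langle\xi,z\rangle}
 =\sum_v\sum_z\Phi_v(z/k)e^{\langle\xi,z\rangle}.
\]
Sums over cones are continued meromorphically in $\xi$, and cones containing a
line contribute zero. If $Nv\in\Z^m$, then replacing $k$ by $k+N$ multiplies
the term of $v$ by $e^{N\langle\xi,v\rangle}$. We take constant terms at
$\xi=0$ along a generic line. Then $v$ contributes a quasi-polynomial in $k$ of
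period $N$ and degree at most $m$.

\smallskip\noindent\emph{The constant terms.}
By Lemma~\ref{lem:graded}, $a_r(k)$ differs by $O(q-1)$ from the number of
graded indecomposables with $d_1=0$. By \eqref{eq:deg}, the number of those
with given $d$ depends only on the face containing $\alpha=d/k$ of the
arrangement
\begin{equation}\label{eq:arr1}
 \alpha_j-\alpha_i\in\Z\qquad(\alpha_1=0).
\end{equation}
It vanishes outside a compact set, and the vertices are integral. So the total
is a polynomial in $k$ of degree less than $r$. The $r$-th difference of
$\bar a_r(k)$ in $k$ is thus $O(q-1)$. It is independent of $q$, so it is zero.
Hence $\bar b_r(k)$ is a polynomial in $k$ of degree at most $r$.

\smallskip\noindent\emph{The arrangement for $H_r$.}
By \eqref{eq:bound}, only finitely many classes of $(d,\nu)$ modulo $\Z$ occur
in $H_r(k)$. Fix one of them. The contribution of $(d,\nu)$ depends only on the
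degree bounds \eqref{eq:deg} in degrees $0$ and $\nu$. These bounds, and the
description of \S\ref{ss:graded}, make sense for all real values of
$\alpha=d/k$ and $\beta=\nu/k$. So the contribution is $\Phi(\alpha,\beta)$ for
a function $\Phi$ independent of $k$. We set $\Phi=0$ unless
$\alpha_1\le\dots\le\alpha_r$ and $0<\beta<1$. Then $\Phi$ has compact support,
by the proof of Lemma~\ref{lem:graded}(c). It is constant on the faces of the
arrangement
\begin{equation}\label{eq:arr2}
 \alpha_j-\alpha_i\in\Z,\qquad\alpha_j-\alpha_i+\beta\in\Z .
\end{equation}

The sum of $\Phi$ includes one value $\nu\in[k-1,k)$ that does not occur in
$H_r(k)$. For this value, an integer $d_j-d_i+\nu$ is at least $mk$ if and only
if $\alpha_j-\alpha_i>m-1$. So the excess is governed by \eqref{eq:arr1}, and
it is a polynomial in $k$ of degree less than $r$.

The hyperplanes \eqref{eq:arr2} through a vertex form a connected graph on
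$\{1,\dots,r\}$. This graph has a simple cycle along which the signed number
$N$ of edges involving $\beta$ is nonzero. Thus $N\beta\in\Z$ with $|N|\le r$,
and all $\alpha_i$ lie in $\Z+\Z\beta$. The vertex therefore has period less
than $n$, unless $r=n$, $\beta=s/n$ with $0<s<n$, and $n\alpha$ is a complete
residue system modulo $n$. Call the latter vertices \emph{special}.

\smallskip\noindent\emph{The special vertices.}
Exactly $n$ hyperplanes pass through a special vertex. They are $u_j=0$, where
\[
 u_j=d_j-d_{\pi(j)}+\nu-m_jk
\]
for an $n$-cycle $\pi$ and integers $m_j$ with sum $s$. Near the vertex the set
of modules $E$ does not change. The coefficient of $t^{m_j}$ in
$\varphi_{\pi(j),j}$ is forced to vanish when $u_j<0$, and no other degree
bound changes. Sorting the fields by the set $S$ of nonzero coefficients among
these $n$, we get
\[
 \Phi_v=\sum_Sc_S\prod_{j\in S}\mathbf 1_{u_j\ge0}.
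\]
Only the term with $|S|=n$ gives a cone without lines.

Consider this term. If $\nu\notin\Z$, it vanishes unless the $d_j$ are distinct
modulo $\Z$. In that case $E$ is a sum of rank one modules, and $c_S$ is a
polynomial in $q$, hence zero in $\cR$. If $\nu\in\Z$, it vanishes unless all
$d_j$ are integers. In that case the coefficients $c_S$ of the special vertices
with $\beta=s/n$ add up to $J_s$.

The map $(d,\nu)\mapsto u$ identifies the integer points with
$\{u\in\Z^n:\sum u_j\equiv-sk\pmod n\}$. The indicator function of this set is
$\frac1n\sum_{\zeta^n=1}\zeta^{sk+\sum u_j}$. The term $\zeta=1$ contributes a
polynomial in $k$. Each other term is regular at $\xi=0$, with value
$\frac1n\zeta^{sk}(1-\zeta)^{-n}$. Substituting in \eqref{eq:theta} gives
\eqref{eq:period}.
\end{proof}

\begin{corollary}\label{cor:isolate}
If $\Theta(k)=0$ in $\cR$ for all $k\ge2$, then $J_{n-1}=0$ in $\cR$.
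\end{corollary}

\begin{proof}
For each primitive $n$-th root of unity $\eta$, the coefficient of $\eta^k$ in
\eqref{eq:period} must vanish. Since $n$ is odd,
$(1-\zeta^{-1})^n=-(1-\zeta)^n$. Hence, with $1/s$ computed modulo $n$,
\[
 \sum_{0<s<n/2}\frac{J_s-J_{n-s}}{(1-\eta^{1/s})^n}=0 .
\]
Take $\eta=e^{2\pi ij/n}$ for $0<j<n/2$. The diagonal entries of this square
system have absolute value $(2\sin\frac\pi n)^{-n}$. The other entries are
smaller by a factor of at least $(2\cos\frac\pi n)^n>n$. So the system is
invertible, and $J_{n-1}=J_1$.

A field counted by $J_1$ would have a nonzero determinant of degree $n$. This
determinant is divisible by $f_1f_2$, which has degree $2n$. Thus $J_1=0$.
\end{proof}

\section{The Prouhet--Tarry--Escott variety}
In this section we show that $J_{n-1}\ne0$ in $\cR$, and we deduce
Theorem~\ref{thm:main}. We keep $n\ge5$ prime.

Put $P_a(w)=\prod_i(w-a_i)$. Let $\mathbb P^{2n-3}$ have coordinates $(a,b)$
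with $\sum a_i=\sum b_i=0$. Let $T\subset\mathbb P^{2n-3}$ be the subscheme
where $P_a-P_b$ is a constant $\gamma$. It is a complete intersection of
degrees $2,\dots,n-1$ and of dimension $n-1$. Let $T^\circ$ be the open subset
$\gamma\ne0$. Varieties of this kind were studied by Hast and Matei \cite{HM}.

\subsection{Computing $J_{n-1}$}

\begin{lemma}\label{lem:dual}
We have $J_{n-1}=-|T^\circ(\F_q)|$ in $\cR$.
\end{lemma}

\begin{proof}
Let $k=n$. Define $J'$ as in \eqref{eq:J}, but with the flag-preserving
endomorphisms $\End(E)_1$ in place of $\h(E)_s$. We first show that
$J_{n-1}=-J'$.

Fix $E$ whose generator degrees form a complete residue system, and put
$G=\mathcal End\,E$. Taking top coefficients is restriction to $\infty\in X$.
Let $U,U'\subseteq\F^n$ be the images of
\[
 \h(E)_{n-1}=H^0(X,G\otimes\omega_X)\quad\text{and}\quad
 \End(E)_1=H^0(X,G\otimes L).
\]
The space $U$ is the kernel of the connecting map to
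$H^1(G\otimes\omega_X\otimes L^{-1})=H^0(G\otimes L)^*$. Hence $U'=U^\perp$ for
the trace pairing, which matches the entry $j+1\to j$ with the entry
$j\to j+1$. Let $F(U)$ be the number of vectors in $U$ with no zero coordinate.
Up to powers of $q$, the terms of $E$ in $J_{n-1}$ and $J'$ are
$F(U)/(q-1)^c$ and $F(U')/(q-1)^c$.

Suppose $c=1$. By inclusion--exclusion,
\[
 F(U)\equiv(q-1)\sum_{S\subseteq\Z/n}(-1)^{n-|S|}\dim(U\cap\F^S)
 \pmod{(q-1)^2}.
\]
Moreover $\dim(U^\perp\cap\F^S)=|S|-\dim U+\dim(U\cap\F^{S^c})$. Since $n$ is
odd, we get $F(U')\equiv-F(U)\pmod{(q-1)^2}$. This is the self-duality of
Crapo's beta invariant \cite{Cr}.

Suppose $1<c<n$. Both $U$ and $U'$ are direct sums of blocks, and each block
met by the $n$-cycle contributes a factor $q-1$. The cycle meets at least $c$
blocks. If it met exactly $c$, each summand would have a unique successor, and
$c$ would divide $n$. So these terms are $O(q-1)$.

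If $c=n$, then $E$ is a sum of rank one modules, and the terms add up to a
polynomial in $q$. This proves $J_{n-1}=-J'$.

Since $|\Aut E|$ is $(q-1)^c$ times a power of $q$, the sum $J'$ differs by
$O(q-1)$ from the groupoid cardinality of the pairs $(E,\theta)$ up to shift.
The characteristic polynomial of $\theta$ has the form $P(w,x)-\gamma y$ with
$\gamma\ne0$. So $E$ is a graded maximal Cohen--Macaulay module of rank one over
\[
 \F[x,y,w]/(P-\gamma y)=\F[x,w].
\]
It is therefore free, and has $q-1$ automorphisms. The two flags are flags of
submodules in $\F[w]/P(w,1)$ and $\F[w]/(P(w,1)-\gamma)$. They correspond to
ordered factorizations of these polynomials into linear factors. The groupoid
cardinality is thus the number of solutions of \eqref{eq:PTE} divided by $q-1$.
This equals $q\,|T^\circ(\F_q)|$.
\end{proof}

\subsection{A holomorphic form}

\begin{lemma}\label{lem:form}
The variety $T^\circ_\C$ is smooth, and its smooth projective compactifications
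have $h^{n-1,0}>0$.
\end{lemma}

\begin{proof}
For $r\ge1$, let $Z_r(\gamma)\subset\C^{2r}$ be defined by the $r$ equations
$P_a-P_b=\gamma$, and let $\Omega_r$ be its Gelfand--Leray form. Writing the
equations in power sums shows that $Z_r(\gamma)$ is smooth wherever the $2r$
coordinates take at least $r$ distinct values. If $\gamma\ne0$, the multiple
roots of $P_a$ and $P_b$ together are accounted for by $P_a'$, which has degree
$r-1$. So there are at least $r+1$ distinct values. In particular $T^\circ$ is
smooth.

At a point of $Z_r(0)$, the coordinates of $a$ and of $b$ take the same values
$w_1,\dots,w_j$, with the same multiplicities $r_1,\dots,r_j$. By Levinson's
theorem \cite{Le}, there is a local coordinate $z_i(w;a)$ near $w_i$,
holomorphic in $a$, in which $P_a$ is a monic polynomial of degree $r_i$. After
a translation we may assume that $z_i(w_i;a)=0$.

Applying $z_i$ to those coordinates of $a$ and $b$ that are close to $w_i$
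defines a local biholomorphism of $\C^{2r}$. The equations of $Z_r(\gamma)$ say
that the factor of $P_b$ with roots near $w_i$ divides $P_a-\gamma$, for each
$i$. This condition does not depend on the local coordinate. Hence, locally and
in a family over $\gamma$,
\begin{equation}\label{eq:product}
 Z_r(\gamma)\simeq Z_{r_1}(\gamma)\times\dots\times Z_{r_j}(\gamma),
\end{equation}
and the forms correspond up to a unit.

Put $\delta_r=(r-1)(r-2)/r=r-3+2/r$. For a partition of $r\ge4$ into $j\ge2$
parts,
\begin{equation}\label{eq:delta}
 \sum_i\delta_{r_i}=r-3j+2\sum_i\frac1{r_i}<r-3<\delta_r .
\end{equation}
For $r\le3$ and $j\ge2$ the sum is zero. We claim that for every compact set
$C$ and every $\epsilon>0$,
\begin{equation}\label{eq:vol}
 \int_{Z_r(\gamma)\cap C}|\Omega_r|^2\le
 \mathrm{const}\cdot|\gamma|^{-\delta_r-\epsilon}\qquad(\gamma\ne0).
\end{equation}

We use induction on $r$. Away from the line on which all $2r$ coordinates
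agree, the claim follows from \eqref{eq:product} and \eqref{eq:delta}. Near
that line, split off the translations by imposing $\sum a_i=0$. The form then
has weight $2r-1-\binom{r+1}2=-r\delta_r/2$ under dilations, while $\gamma$ has
weight $r$. So the shell of radius $2^{-m}$ contributes at most a constant
times
\[
 2^{mr\delta_r}|2^{mr}\gamma|^{-\delta_r-\epsilon}
 =2^{-mr\epsilon}|\gamma|^{-\delta_r-\epsilon}.
\]
Summing over $m$ proves \eqref{eq:vol}.

By adjunction, $\omega_T=\mathcal O(n(n-5)/2+1)$. Thus $a_1\gamma^{(n-5)/2}$
defines a nonzero holomorphic form of top degree on $T^\circ$. At a point of
$T\setminus T^\circ$ we have $j\ge2$. By \eqref{eq:product} and \eqref{eq:vol},
the square of the form is integrable near this point if
$|\gamma|^{n-5-\sum\delta_{r_i}-\epsilon}$ is locally integrable on $\C$. For
small $\epsilon$ this holds by \eqref{eq:delta}. A square-integrable
holomorphic form of top degree extends to every smooth compactification.
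\end{proof}

\subsection{Non-uniformity}

\begin{lemma}\label{lem:hodge}
The function $|T^\circ(\F_q)|$ is not negligible.
\end{lemma}

\begin{proof}
Suppose that it is negligible, with a Galois number field $F$. Choose a prime
$\ell$ that splits completely in $F$. Let $N$ be the kernel of the $\ell$-adic
cyclotomic character on $G_F=\mathrm{Gal}(\overline\Q/F)$.

Write $[T^\circ]=[\widetilde T]+\sum\pm[S_i]$ in the Grothendieck ring of
varieties over $\Q$. Here $\widetilde T$ is a smooth projective
compactification, and the $S_i$ are smooth and projective of dimension less
than $n-1$. Let $V$ be the corresponding virtual representation on
$\overline\Q_\ell$-cohomology.

By Chebotarev's theorem, each element of $N$ is a limit of Frobenius elements
at split primes $q$ that tend to $1$ in $\Z_\ell$. So the trace of $V$ is
constant on $N$. After adding points to the list of the $S_i$, we may assume
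that this trace is zero.

We use Deligne's purity theorem \cite{De} and Faltings' Hodge--Tate
decomposition \cite{Fa}. An irreducible constituent of $H^m$ of a smooth
projective variety is pure of weight $m$. Each of its Hodge--Tate weights $a$
satisfies $h^{a,m-a}\ne0$. Call $|2a-m|$ a \emph{level} of the constituent.
Levels do not change under Tate twists or twists by characters of finite order.
By Lemma~\ref{lem:form}, some irreducible constituent $U$ of
$H^{n-1}(\widetilde T)$ has level $n-1$. No other cohomology group of
$\widetilde T$ or of an $S_i$ has a constituent with this level.

Irreducible representations of $G_F$ are semisimple on $N$, and $V$ has trace
zero on $N$. So some irreducible constituent $U'$ of one of these other groups
satisfies $\Hom_N(U,U')\ne0$. The abelian group $G_F/N$ has an eigenvector in
this space, so $U'\simeq U\otimes\psi$ for a character $\psi$ of $G_F/N$. This
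character is Hodge--Tate. By Tate's theorem \cite{Ta}, it is an integer power
of the cyclotomic character times a character of finite order. Hence $U'$ has
level $n-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the $\Z$-scheme of invertible matrices together with two invariant
complete flags. By Burnside's lemma, $b_n(A)=|S(A)|/|\GL_n(A)|$. A scheme of
finite type over $\Z$ has equally many points over $\Z/p^k$ and
$\F_p[x]/(x^k)$ for all large $p$ \cite[\S3]{AA}. So it suffices to treat the
second ring.

We claim that $(n,k)$ is non-uniform whenever $\Theta(k)\ne0$ in $\cR$. Suppose
that finitely many polynomials give all the values $b_n(k)$. For large $q$, the
number $|S(\F_q[x]/(x^k))|$ is the trace of Frobenius on the compactly
supported $\ell$-adic cohomology of a jet scheme of $S$. Consider the Zariski
closure of the Galois image on the sum of this cohomology and $\Q_\ell(1)$.
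Each polynomial defines a closed subset of this group, and these subsets cover
it by Chebotarev's theorem. One of them contains the identity component.

Thus $b_n(k)$ is a single polynomial on the large primes that split completely
in some number field. By \eqref{eq:theta}, this polynomial agrees with
$\Pi'_{n,k}$ at $q=1$. Dividing \eqref{eq:theta} by $q-1$ now shows that
$\Theta(k)$ is negligible. This proves the claim.

By Lemmas~\ref{lem:dual} and~\ref{lem:hodge}, $J_{n-1}\ne0$ in $\cR$. By
Proposition~\ref{prop:period} and Corollary~\ref{cor:isolate}, $\Theta$ is
therefore a nonzero $\cR$-valued quasi-polynomial with period dividing $n!$.
This proves (a).

For $n=5$, formula \eqref{eq:period} involves the six roots of unity of order
at most $4$, with polynomial coefficients of degree at most $5$. It also
involves the four primitive fifth roots of unity, with constant coefficients.
So $\Theta$ satisfies a reversible linear recurrence of order $6\cdot6+4=40$,
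and cannot vanish at $40$ consecutive integers. This proves (b). Part (c) was
proved along the way.
\end{proof}

\appendix
\section{Comparison with the classification for $\GL_3$}
By \cite[\S7]{Me}, the number of stable Higgs bundles in a generic numerical
class is $q^{1-\chi(E,E)}$ times the number of absolutely indecomposable
bundles. Hence $\Pi_{n,k}(q)$ counts the indecomposables that admit a grading.
Theorem~\ref{thm:first} then says that the others number
$(q-1)H_n(k)+O((q-1)^2)$. We test this for $n=3$ and $k=4,5,6$.

In \cite[\S4]{OPV}, the double cosets without a grading have lower left corner
\[
 \begin{pmatrix}x^i&1\\ax^j&x^l\end{pmatrix},\qquad
 0<i,l<j<k,\quad a\in A^\times .
\]
Each triple with $j\ne i+l$ gives $q-1$ times a power of $q$ classes. If
$j=i+l$, so does each value $0<v(a-1)<k-j$. The value $v(a-1)=0$ gives
$(q-2)(q^{m-1}-1)$ classes without a grading, where $m=\min(i,l,k-j)$. Dividing
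by $q-1$ and setting $q=1$, we obtain
\[
 (k-3)\binom{k-1}2-\sum_{i+l<k}\big(\min(i,l,k-i-l)-1\big).
\]
This is $3$, $12$ and $29$ for $k=4$, $5$ and $6$.

In \eqref{eq:H}, the characteristic polynomial must be $w^3-\gamma x^ef_1f_2$,
with $0\le e=3\nu-2k\le k-4$. If $\nu\notin\Z$, then $\varphi$ permutes three
rank one summands cyclically. There are three relative positions of the flags
and $\binom{e+2}2$ ways to distribute $x^e$. The only integral $\nu$ in our
range has $k=6$ and $e=0$. It contributes the average number of points on the
elliptic curves $w^3=\gamma t(t-1)$, which is $q+1$. At $q=1$ the totals are
\[
 3,\qquad3+9=12,\qquad2+9+18=29,
\]
in agreement with the classification.

\begin{thebibliography}{OPV}
\bibitem[AA]{AA} A.~Aizenbud and N.~Avni, \emph{Counting points of schemes over
finite rings and counting representations of arithmetic lattices}, Duke Math.
J. 167 (2018).
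\bibitem[Ba]{Ba} A.~Barvinok, \emph{Integer points in polyhedra}, European
Mathematical Society, 2008.
\bibitem[Br]{Br} M.~Brion, \emph{Points entiers dans les poly\`edres convexes},
Ann. Sci. \'Ecole Norm. Sup. 21 (1988).
\bibitem[CN]{CN} P.~S. Campbell and M.~Nevins, \emph{Branching rules for
unramified principal series representations of $\GL(3)$ over a $p$-adic field},
J. Algebra 321 (2009).
\bibitem[Cr]{Cr} H.~Crapo, \emph{A higher invariant for matroids}, J. Combin.
Theory 2 (1967).
\bibitem[CS]{CS} X.~Chen and S.~Sun, \emph{Algebraic tangent cones of reflexive
sheaves}, arXiv:1808.02172.
\bibitem[Da]{Da} P.~Dagar, \emph{Parabolically induced representations of
$\GL_n(O_l)$}, arXiv:2610.15762.
\bibitem[De]{De} P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES
43 (1974).
\bibitem[Fa]{Fa} G.~Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc.
1 (1988).
\bibitem[FW]{FW} H.~Franzen and T.~Weist, \emph{The value of the Kac polynomial
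at one}, Q. J. Math. 69 (2018).
\bibitem[GG]{GG} R.~Gordon and E.~L. Green, \emph{Graded Artin algebras}, J.
Algebra 76 (1982).
\bibitem[Gr]{Gr} J.~A. Green, \emph{The characters of the finite general linear
groups}, Trans. Amer. Math. Soc. 80 (1955).
\bibitem[HM]{HM} D.~Hast and V.~Matei, \emph{Higher moments of arithmetic
functions in short intervals: a geometric perspective}, Int. Math. Res. Not.
(2019).
\bibitem[Kac]{Kac} V.~Kac, \emph{Root systems, representations of quivers and
invariant theory}, in Lecture Notes in Math. 996, Springer, 1983.
\bibitem[KLM]{KLM} D.~Kussin, H.~Lenzing and H.~Meltzer, \emph{Nilpotent
operators and weighted projective lines}, J. Reine Angew. Math. 685 (2013).
\bibitem[La]{La} S.~G. Langton, \emph{Valuative criteria for families of vector
bundles on algebraic varieties}, Ann. of Math. 101 (1975).
\bibitem[Le]{Le} N.~Levinson, \emph{Transformation of an analytic function of
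several variables to a canonical form}, Duke Math. J. 28 (1961).
\bibitem[Me]{Me} A.~Mellit, \emph{Poincar\'e polynomials of character
varieties, Macdonald polynomials and affine Springer fibers}, Ann. of Math. 192
(2020), 165--228.
\bibitem[MS]{MS} S.~Mozgovoy and O.~Schiffmann, \emph{Counting Higgs bundles
and type $A$ quiver bundles}, Compos. Math. 156 (2020).
\bibitem[Ol]{Ol} M.~Olsson, \emph{On proper coverings of Artin stacks}, Adv.
Math. 198 (2005).
\bibitem[On]{On} U.~Onn, \emph{Representations of automorphism groups of finite
$\mathfrak o$-modules of rank two}, Adv. Math. 219 (2008).
\bibitem[OPV]{OPV} U.~Onn, A.~Prasad and L.~Vaserstein, \emph{A note on Bruhat
decomposition of $\GL(n)$ over local principal ideal rings}, Comm. Algebra 34
(2006); arXiv:math/0506094.
\bibitem[OS]{OS} U.~Onn and P.~Singla, \emph{On the unramified principal series
of $\GL(3)$ over non-archimedean local fields}, J. Algebra 397 (2014).
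\bibitem[Pa]{Pa} A.~Parashar, \emph{Structure of principal series
representations of $\GL_3(\mathcal O_2)$}, arXiv:2611.35876.
\bibitem[PS]{PS} I.~Pak and A.~Soffer, \emph{On Higman's $k(U_n(q))$
conjecture}, arXiv:1507.00411.
\bibitem[Ta]{Ta} J.~Tate, \emph{$p$-divisible groups}, in Proceedings of a
Conference on Local Fields, Springer, 1967.
\bibitem[Wa]{Wa} J.~Wahl, \emph{Second Chern class and Riemann--Roch for vector
bundles on resolutions of surface singularities}, Math. Ann. 295 (1993).
\end{thebibliography}
\end{document}
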